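\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dX}{\mathbb{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Cz}{\mathbf{C}_0(\RR_+)}
\newcommand{\cz}{\mathbf{c}_0(\ZZ_+)}
\newcommand{\Lc}{\mathbf{L}^2(\mu_\beta)}
\newcommand{\Ld}{\ell^2(\fm_\beta)}

\title{On the gateway between continuous and discrete Bessel processes: a proof by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miclo and Patie showed that the squared Bessel semi-group and a linear birth-death semi-group are intertwined in both directions, by a Poisson kernel and by a gamma kernel. We give a short proof of their theorem, covering both directions, all parameters $\beta\geq0$, and the Feller and Hilbert settings. On each state space we choose a one-parameter family of functions on which the two semi-groups and the two kernels act by translating the parameter. The theorem then reduces to the fact that translations commute. As by-products, we recover the products of the two kernels and obtain an explicit unitary equivalence between the semi-groups.
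\end{abstract}

{\small
\textbf{Keywords:} squared Bessel process, birth-death chain, intertwining, gateway.

\textbf{MSC2020:} Primary: 60J60, 60J27. Secondary: 47D07.
}

\tableofcontents

\section{Introduction}

The approximation of branching diffusions by discrete population models goes back to Feller \cite{FelGen}. For squared Bessel processes, Miclo and Patie \cite{MP} found that exact identities lie behind this approximation, and called them gateways. The purpose of this note is to prove their main theorem by a single elementary argument.

Fix $\beta\geq0$. Let $Q=(Q_t)_{t\geq0}$ be the transition semi-group of the diffusion $X$ on $\RR_+=[0,\infty)$ that solves
\[
dX_t=\sqrt{2X_t}\,dB_t+\beta\,dt ,
\]
where $B$ is a Brownian motion. Thus $2X$ is a squared Bessel process of dimension $2\beta$, see \cite[Chap.~XI]{RY}. Let $\dQ=(\dQ_t)_{t\geq0}$ be the transition semi-group of the chain $\dX$ on $\ZZ_+$ with birth rate $n+\beta$ and death rate $n$ at state $n$. This chain does not explode, since its birth rates grow linearly. The two generators are
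\[
G=x\partial_x^2+\beta\partial_x,\qquad \dG=(n+\beta)\partial_++n\partial_-,
\]
with $\partial_\pm g(n)=g(n\pm1)-g(n)$. The state spaces are linked by the Markov kernels
\[
\Lambda g(x)=\EE[g(\mathrm{Pois}(x))],\qquad \Lambda^*f(n)=\EE[f(\mathrm{Gam}(n+\beta))],
\]
where $\mathrm{Pois}(x)$ is a Poisson variable of mean $x$ and $\mathrm{Gam}(a)$ is a gamma variable of shape $a$ and scale $1$. They carry the measures
\[
\mu_\beta(dx)=\frac{x^{\beta-1}}{\Gamma(\beta)}\,dx,\qquad
\fm_\beta(n)=\frac{\beta(\beta+1)\cdots(\beta+n-1)}{n!}.
\]
At $\beta=0$ we take the limiting values $\mathrm{Gam}(0)=0$, $\mu_0=\delta_0$ and $\fm_0=\delta_0$. We write $\Cz$ and $\cz$ for the spaces of continuous functions vanishing at infinity, with the supremum norm.

\begin{theorem}[Miclo and Patie {\cite[Theorem 1]{MP}}]\label{thm:main}
For all $\beta\geq0$ and $t\geq0$, we have the equalities of Markov kernels
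\begin{equation}\label{eq:gate}
Q_t\Lambda=\Lambda\dQ_t\qquad\text{and}\qquad \dQ_t\Lambda^*=\Lambda^*Q_t .
\end{equation}
The first is also an equality of bounded operators from $\cz$ to $\Cz$ and from $\Ld$ to $\Lc$. The second is also an equality of bounded operators from $\Cz$ to $\cz$ and from $\Lc$ to $\Ld$.
\end{theorem}

The proof rests on the functions
\begin{equation}\label{eq:curves}
f_u(x)=\frac{e^{-x/u}}{u^{\beta}}\quad(u>0),\qquad\qquad
g_u(n)=\frac{(u-1)^n}{u^{n+\beta}}\quad(u>1).
\end{equation}
We shall see that $Q_t$ and $\dQ_t$ add $t$ to the index $u$, that $\Lambda$ adds $0$, and that $\Lambda^*$ adds $1$. This gives both identities in \eqref{eq:gate}. Moreover, all these functions have integral $1$, which gives the Hilbert space statements.

Two arguments appear in \cite{MP}. The first, for $\beta>0$, intertwines the generators, takes their Friedrichs extensions, checks that $\Lambda$ maps one domain into the other, and lifts the relation to the semi-groups. The second identity then comes from passing to adjoints. The other argument is the closest to ours, and we borrow from it the idea of testing against exponentials. It is carried out for the first identity on $\cz$ only. Its inputs are the Laplace transform of $X_t$ and the generating function of $\dX_t$, the latter obtained from the Feynman--Kac formula and the method of characteristics.

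These two transforms are classical \cite{FelSing,Ken}, and our formulas for $Q_tf_u$ and $\dQ_tg_u$ are equivalent to them. Our contribution is the observation that, with the normalization \eqref{eq:curves}, all four kernels are translations and both measures are translation invariant. Each transform then follows from one differentiation and the usual martingale argument for duality (see \cite{JK}). The whole theorem follows with no generator intertwining, self-adjoint extension, reversibility or injectivity argument, and the case $\beta=0$ needs no separate treatment.

For the ergodic versions of the two processes, the Poisson intertwining was obtained earlier by Borodin and Olshanski \cite[Section 6]{BO}, through polynomials. Kawamoto and Shibukawa \cite{KS} recently proved multivariate ergodic gateways in both directions, using Laguerre and Meixner polynomials. Related generating function intertwinings for particle systems are due to Redig and Sau \cite{RS}. Theorem \ref{thm:main} is the input of the determinantal extension of Assiotis \cite{Ass}, and its first identity is extended to processes with jumps in \cite{MPS}.

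The functions \eqref{eq:curves} also give the facts that accompany the theorem in \cite{MP}. There, the unitary equivalence is deduced from a lemma of Douglas. Here it is one more translation.

\begin{proposition}\label{prop:cons}
Let $\beta\geq0$.
\begin{enumerate}
\item We have $\Lambda\Lambda^*=Q_1$ and $\Lambda^*\Lambda=\dQ_1$.
\item The operators $Q_t$ and $\dQ_t$ are self-adjoint on $\Lc$ and $\Ld$ respectively. The operator $\Lambda:\Ld\to\Lc$ has adjoint $\Lambda^*$, is one-to-one and has dense range.
\item The rule $Ug_u=f_{u-1/2}$, $u>1$, defines a unitary operator $U:\Ld\to\Lc$. It satisfies $Q_tU=U\dQ_t$ and $\Lambda=Q_{1/2}U$.
\end{enumerate}
\end{proposition}

Section \ref{sec:gate} contains the complete proof of Theorem \ref{thm:main}, and Section \ref{sec:cons} that of Proposition \ref{prop:cons}. The appendix, which neither proof uses, checks that the transition semi-groups coincide with the ones built from Friedrichs extensions in \cite{MP}.

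\section{The gateway as a commutation of translations}\label{sec:gate}

We state two lemmas, prove them, and then deduce the theorem. For a measure $\rho$, we write $\rho f=\int f\,d\rho$.

\begin{lemma}\label{lem:shift}
For all $t\geq0$,
\begin{align*}
Q_tf_u&=f_{u+t}, & \Lambda^*f_u&=g_{u+1}, & \mu_\beta f_u&=1 &&(u>0),\\
\dQ_tg_u&=g_{u+t}, & \Lambda g_u&=f_u, & \fm_\beta g_u&=1 &&(u>1).
\end{align*}
\end{lemma}

The second lemma is a textbook fact about exponentials.

\begin{lemma}\label{lem:total}
Two non-negative measures on $\RR_+$ that give the same finite integral to each $f_u$, $u>0$, are equal, and these functions span a dense subspace of $\Cz$. The same holds on $\ZZ_+$ for the functions $g_u$, $u>1$, and the space $\cz$.
\end{lemma}

\subsection{Proof of the lemmas}

\subsubsection{Proof of Lemma \ref{lem:shift}}

The formulas $\EE[s^{\mathrm{Pois}(x)}]=e^{-(1-s)x}$ and $\EE[e^{-\lambda\mathrm{Gam}(a)}]=(1+\lambda)^{-a}$ give
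\[
\Lambda g_u(x)=u^{-\beta}e^{-x/u}=f_u(x),\qquad
\Lambda^*f_u(n)=u^{-\beta}\Big(1+\frac1u\Big)^{-n-\beta}=g_{u+1}(n).
\]
The gamma integral and the binomial series read
\begin{equation}\label{eq:int}
\int e^{-\lambda x}\mu_\beta(dx)=\lambda^{-\beta},\qquad
\sum_{n\geq0}s^n\fm_\beta(n)=(1-s)^{-\beta},
\end{equation}
for $\lambda>0$ and $0<s<1$. Taking $\lambda=1/u$ and $s=1-1/u$, we get $\mu_\beta f_u=\fm_\beta g_u=1$.

For the semi-groups, note that $\partial_xf_u=-f_u/u$, that $\partial_+g_u=-g_u/u$, and that $n\partial_-g_u=ng_u/(u-1)$. Hence
\begin{equation}\label{eq:heat}
Gf_u=\Big(\frac{x}{u^2}-\frac{\beta}{u}\Big)f_u=\partial_uf_u,\qquad
\dG g_u=\Big(\frac{n}{u-1}-\frac{n+\beta}{u}\Big)g_u=\partial_ug_u .
\end{equation}
By It\^o's formula for $X$ and Dynkin's formula for $\dX$, the processes
\[
f_{u+t-r}(X_r)\qquad\text{and}\qquad g_{u+t-r}(\dX_r),\qquad 0\leq r\leq t,
\]
are therefore local martingales. They take values in $[0,u^{-\beta}]$, so they are martingales. Equating their expectations at $r=t$ and $r=0$ gives $Q_tf_u=f_{u+t}$ and $\dQ_tg_u=g_{u+t}$. \qed

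\subsubsection{Proof of Lemma \ref{lem:total}}

Up to positive constant factors, each family consists of all the functions $y\mapsto e^{-\lambda y}$, $\lambda>0$, on its state space. Indeed, $\lambda=1/u$ for $f_u$ and $\lambda=\ln\frac{u}{u-1}$ for $g_u$. The first claim is thus the uniqueness theorem for Laplace transforms \cite[Section XIII.1]{FelBook}. The span of these exponentials is an algebra that separates points and vanishes nowhere, so it is dense by the Stone--Weierstrass theorem. \qed

\subsection{End of the proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:shift},
\begin{align*}
Q_t\Lambda g_u&=f_{u+t}=\Lambda\dQ_tg_u &&(u>1),\\
\dQ_t\Lambda^*f_u&=g_{u+t+1}=\Lambda^*Q_tf_u &&(u>0).
\end{align*}
Lemma \ref{lem:total}, applied at each starting point, turns these into the equalities of kernels \eqref{eq:gate}. It remains to see that $Q_t$, $\dQ_t$, $\Lambda$ and $\Lambda^*$ are bounded between the stated spaces.

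\subsubsection{The Feller spaces}

Each of the four kernels is a contraction for the supremum norm. By Lemma \ref{lem:shift}, it maps the dense span of Lemma \ref{lem:total} into $\Cz$ or $\cz$, according to its state space. It therefore maps the closure of that span into the same space.

\subsubsection{The Hilbert spaces}

All the functions \eqref{eq:curves} have integral $1$, and the four kernels map them to one another. Lemma \ref{lem:total} therefore gives
\[
\mu_\beta Q_t=\mu_\beta,\qquad \fm_\beta\Lambda^*=\mu_\beta,\qquad
\fm_\beta\dQ_t=\fm_\beta,\qquad \mu_\beta\Lambda=\fm_\beta .
\]
If a Markov kernel $K$ satisfies $\rho K=\rho'$, Jensen's inequality yields
\[
\rho\big[(K|\varphi|)^2\big]\leq\rho K(\varphi^2)=\rho'(\varphi^2),
\]
so $K$ is a contraction from $\mathbf{L}^2(\rho')$ to $\mathbf{L}^2(\rho)$. The two sides of each identity in \eqref{eq:gate} are thus contractions. They agree on bounded square-integrable functions, which are dense, hence everywhere. \qed

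\begin{remark}
The choice \eqref{eq:curves} has a probabilistic origin. For $u>0$, the measures $f_u\mu_\beta$ and $g_{u+1}\fm_\beta$ are the gamma and negative binomial laws of $X_u$ and $\dX_u$ started from $0$, which also appear in \cite[Section 4]{MP}. So the index $u$ is a time.
\end{remark}

\section{Some consequences of the translation formulas}\label{sec:cons}

We prove Proposition \ref{prop:cons}.

\subsection{Products of the two kernels}

Lemma \ref{lem:shift} gives $\Lambda\Lambda^*f_u=f_{u+1}=Q_1f_u$ and $\Lambda^*\Lambda g_u=g_{u+1}=\dQ_1g_u$. Item 1 follows from Lemma \ref{lem:total}.

\subsection{Adjoints and unitary equivalence}\label{sec:unit}

From \eqref{eq:int}, we get
\begin{equation}\label{eq:gram}
\langle f_u,f_v\rangle_{\mu_\beta}=(u+v)^{-\beta},\qquad
\langle g_u,g_v\rangle_{\fm_\beta}=(u+v-1)^{-\beta}.
\end{equation}
The family $(f_u)_{u>1}$ spans a dense subspace of $\Lc$. Indeed, let $\varphi$ be orthogonal to it. By the Cauchy--Schwarz inequality, the Laplace transforms of $\varphi^+\mu_\beta$ and $\varphi^-\mu_\beta$ are finite, hence analytic, on $(0,\infty)$. They agree on $(0,1)$, hence everywhere, so $\varphi=0$. In the same way, $(g_u)_{u>1}$ spans a dense subspace of $\Ld$. Identities between bounded operators can therefore be checked on these two families.

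By \eqref{eq:gram}, both $\langle Q_tf_u,f_v\rangle_{\mu_\beta}$ and $\langle\dQ_tg_u,g_v\rangle_{\fm_\beta}$ are symmetric in $(u,v)$, and
\[
\langle\Lambda g_u,f_v\rangle_{\mu_\beta}=(u+v)^{-\beta}=\langle g_u,\Lambda^*f_v\rangle_{\fm_\beta}.
\]
This proves the claims about adjoints. The range of $\Lambda$ contains every $f_u$ with $u>1$, and that of $\Lambda^*$ contains every $g_u$. Both ranges are dense, so $\Lambda$ is also one-to-one. This proves item 2.

Finally, \eqref{eq:gram} shows that $\langle f_{u-1/2},f_{v-1/2}\rangle_{\mu_\beta}=\langle g_u,g_v\rangle_{\fm_\beta}$. So $U$ extends linearly to a well-defined isometry with dense domain and dense range, and then to a unitary operator. Item 3 follows from
\[
Q_tUg_u=f_{u+t-1/2}=U\dQ_tg_u,\qquad Q_{1/2}Ug_u=f_u=\Lambda g_u .\tag*{\qed}
\]

\appendix
\section{On the Friedrichs extensions}

For $\beta>0$, the Hilbert space semi-groups are introduced in \cite{MP} as exponentials of Friedrichs extensions, and their agreement with the transition semi-groups is taken as known. The next lemma proves this agreement, so Theorem \ref{thm:main} holds under either definition.

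\begin{lemma}
Let $\beta>0$. Let $A$ be a non-positive self-adjoint operator on $\Lc$ that extends $G$ on the functions $P(x)e^{-x}$, with $P$ a polynomial. Let $\mathbb{A}$ be a non-positive self-adjoint operator on $\Ld$ that extends $\dG$ on finitely supported functions. Then $e^{tA}=Q_t$ and $e^{t\mathbb{A}}=\dQ_t$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Fix $u>1$, and set $\psi_N=g_u\mathbf{1}_{\{0,\dots,N\}}$ and
\[
\varphi_N(x)=\Lambda\psi_N(x)=u^{-\beta}e^{-x}\sum_{n=0}^N\frac{((1-1/u)x)^n}{n!}.
\]
The function $\varphi_N$ and its first two derivatives converge pointwise to $f_u$ and its derivatives, and are bounded in absolute value by $4f_u$. By dominated convergence, $\varphi_N\to f_u$ and $G\varphi_N\to Gf_u$ in $\Lc$. As $A$ is closed, $f_u$ lies in its domain, and $Af_u=\partial_uf_u$ by \eqref{eq:heat}.

The map $u\mapsto f_u$ is continuously differentiable in $\Lc$, again by dominated convergence. So $r\mapsto e^{rA}f_{u+t-r}$ has zero derivative on $[0,t]$, which gives $e^{tA}f_u=f_{u+t}=Q_tf_u$. The density proved in Section \ref{sec:unit} yields $e^{tA}=Q_t$.

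For the chain, we have $|\dG\psi_N(n)|\leq C(n+1)g_u(n)$ with $C$ independent of $N$ and $n$. This bound lies in $\Ld$, because $\fm_\beta$ grows at most polynomially. Hence $\psi_N\to g_u$ and $\dG\psi_N\to\dG g_u$ in $\Ld$, and the same argument gives $e^{t\mathbb{A}}=\dQ_t$.
\end{proof}

\end{document}
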